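\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QC}{QCoh}
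\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\heart}{\heartsuit}

\title[Descendability and Cohomological Dimension]{Descendability of Faithfully Flat Covers of Stacks of Finite Cohomological Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang proved that a faithfully flat cover $p:\Spec R\to\fX$ of a perfect stack is descendable when $R$ is Noetherian of finite Krull dimension or $2^{|\pi_*R|}<\aleph_\omega$. We show that, for any quasi-geometric stack $\fX$ and any $R$, the cover $p$ is descendable if and only if $\fX$ has finite cohomological dimension and every base change of $p$ to an affine scheme is descendable. The second condition is automatic if $\pi_0R$ is Noetherian of Krull dimension $n$ or has cardinality $<\aleph_n$, and the index is then at most $\cd(\fX)+n+1$. We also show that every quasi-geometric stack of finite cohomological dimension, however large, has a descendable faithfully flat affine cover. The main tool is a local-to-global inequality for projective dimension.
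\end{abstract}

\maketitle

\section{Introduction}
Descendable algebras were introduced by Mathew in \cite{Mat}. A faithfully flat cover of a stack can fail to be descendable for two known reasons. The first is global: the stack may have infinite cohomological dimension, as $B(\mathbb{Z}/2)$ does over $\mathbb{F}_2$. The second already occurs for affine schemes, where Aoki \cite{Aok} and Zelich \cite{Zel} found non-descendable faithfully flat maps between large rings. In the positive direction, Jiang \cite[Theorem 1.1]{Jia} showed that a faithfully flat cover $\Spec R\to\fX$ of a \emph{perfect} stack is descendable if $R$ is Noetherian of finite Krull dimension or $2^{|\pi_*R|}<\aleph_\omega$. When $R$ is discrete and regular of finite dimension, that theorem requires only finite cohomological dimension. We prove that the two reasons above are the only ones, with no assumption on $R$ and without perfectness.

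\begin{theorem}\label{main}
Let $\fX$ be a quasi-geometric stack and let $p:\Spec R\to\fX$ be faithfully flat. Then $p_*\cO_{\Spec R}$ is descendable if and only if
\begin{itemize}
\item[(a)] $\fX$ has finite cohomological dimension, and
\item[(b)] the pullback of $p_*\cO_{\Spec R}$ to every affine scheme over $\fX$ is descendable.
\end{itemize}
In each of the following cases \textup{(b)} is automatic, and the index of descendability is at most $\cd(\fX)+n+1$.
\begin{enumerate}
\item $\pi_0R$ is Noetherian of Krull dimension at most $n$.
\item $|\pi_0R|<\aleph_n$.
\item $n\geq1$ and $p^*p_*\cO_{\Spec R}$ is an $\aleph_n$-compact $R$-module.
\end{enumerate}
\end{theorem}

The second obstruction can always be avoided by changing the cover.

\begin{theorem}\label{main2}
A quasi-geometric stack $\fX$ has finite cohomological dimension if and only if there is a faithfully flat map $q:\Spec R'\to\fX$ with $q_*\cO_{\Spec R'}$ descendable. One can then choose $q$ of index at most $\cd(\fX)+2$.
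\end{theorem}

These results are proved in Theorem \ref{bound}, Proposition \ref{necessary}, Theorem \ref{existence} and Corollary \ref{local}. In cases (1) and (2) the bound holds for every faithfully flat algebra on $\fX$, and in this form it is optimal for all values of $\cd(\fX)$ and $n$ (Proposition \ref{sharp}). Case (2) removes the exponential from Jiang's cardinality hypothesis, a defect pointed out in \cite[Remark 3.15]{Jia}. The resulting condition $|\pi_0R|<\aleph_\omega$ cannot be relaxed, by \cite{Aok}. Perfect stacks have finite cohomological dimension, but the converse fails even for countable $R$ (Remark \ref{interval}).

For finitely presented covers of classical algebraic stacks, descendability was related to finite cohomological dimension earlier by Hall \cite{Hal}. In particular, the necessity of (a) is his observation. The stacks considered here are spectral and need not have any finitely presented cover.

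The paper has three parts. Section \ref{cellular} proves a descent theorem for certain cell complexes in $\Ind(\sC)$, where $\sC$ is a stable category with a t-structure. It is modelled on the Raynaud--Gruson descent of projectivity \cite{RG} (see also \cite{Per}), and it answers Jiang's question on $\lambda$-dimensions \cite[Question 3.16]{Jia}. In Section \ref{descendability} we deduce that
\begin{equation}\label{inequality}
\pd_{\fX}(F)\leq\cd(\fX)+\pd_R(p^*F)
\end{equation}
for every $F\in\QC(\fX)$. For quasi-compact semi-separated schemes, a bound of this kind in terms of the size of an affine open cover appears in \cite{PS}. Like Gruson--Jensen \cite{GJ} and Jiang, we compute mapping spectra in a functor category. We build it from a category of sheaves closed under $p_*p^*$, which lets flat descent take the place of generation by perfect complexes. Section \ref{covers} writes $\fX$ as a limit of countable stacks and takes a fibre product of covers of these. This gives an affine cover to which \eqref{inequality} applies with local projective dimension one.

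\medskip
\textbf{Conventions}: Categories are $\infty$-categories, functors are derived, and t-structures are indexed homologically. An object is \emph{truncated} if some shift of it is coconnective. We write $\Hom$ for mapping spectra and $Y/X$ for the cofibre of $X\to Y$. Schemes are spectral, and $\Spec R$ always refers to a connective $\mathbb{E}_\infty$-ring $R$. As in \cite[\S9.1]{SAG}, a quasi-geometric stack is an fpqc sheaf with quasi-affine diagonal which has a faithfully flat cover by an affine scheme.

\section{Cellular Objects and t-Exact Functors}\label{cellular}
In this section $\sC$ and $\sD$ are small stable categories with right-bounded t-structures, meaning that every object has a connective shift. We identify $\Ind(\sC)$ with $\Fun^{ex}(\sC^{\op},\Sp)$. It has a t-structure with connective part $\Ind(\sC_{\geq0})$ and coconnective part $\Ind(\sC_{\leq0})$ \cite[Lemma C.2.4.3]{SAG}. Thus $\Phi\in\Ind(\sC)$ is coconnective if and only if $\Phi(\sC_{\geq0})\subseteq\Sp_{\leq0}$. It is a \emph{t-exact} functor if in addition $\Phi(\sC_{\leq0})\subseteq\Sp_{\geq0}$. A truncated object whose homotopy objects all vanish is zero, since it receives no nonzero map from $\sC$.

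\begin{definition}
Let $\sS$ be a class of objects in a presentable stable category. An object $Y$ is \emph{$\sS$-filtered} if there is an ordinal-indexed chain $(Y_\alpha)_{\alpha\leq\mu}$, continuous at limit ordinals, with $Y_0=0$, $Y_\mu\cong Y$ and $Y_{\alpha+1}/Y_\alpha\in\sS$. An object of $\Ind(\sC)$ is \emph{cellular} if it is $\sC_{\leq0}$-filtered.
\end{definition}

By refining chains, an object filtered by $\sS$-filtered objects is $\sS$-filtered. Cellular objects are coconnective, and are closed under sums, extensions and the shift $[-1]$. They are analogous to fp-projective modules, and the next two lemmas adapt standard arguments of Eklof and Eklof--Trlifaj \cite{ET}.

\begin{lemma}\label{eklof}
If $\Hom(s,\Phi)\in\Sp_{\geq m}$ for all $s\in\sS$, then $\Hom(Y,\Phi)\in\Sp_{\geq m}$ for all $\sS$-filtered $Y$.
\end{lemma}
\begin{proof}
Given $k<m$ and a map $Y[k]\to\Phi$, construct compatible nullhomotopies on the $Y_\alpha[k]$ by induction. The obstruction at a successor lies in $\pi_k\Hom(Y_{\alpha+1}/Y_\alpha,\Phi)=0$, and there is none at a limit.
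\end{proof}

\begin{lemma}\label{criterion}
A coconnective object $Y\in\Ind(\sC)$ is cellular if and only if $\Hom(Y,\Phi)$ is connective for every t-exact $\Phi$.
\end{lemma}
\begin{proof}
Necessity follows from Lemma \ref{eklof}. For sufficiency, define $0=Z_0\to Z_1\to\cdots$ over $Y$ as follows. Let $E_k\to Y/Z_k$ be the sum of representatives of all maps $c\to Y/Z_k$ with $c\in\sC_{\leq0}$, and put $Z_{k+1}=Y\times_{Y/Z_k}E_k$. Then $Z=\colim Z_k$ is cellular, and by compactness every map from an object of $\sC_{\leq0}$ to $Y/Z$ is null. As $\sC_{\leq0}$ is closed under $[-1]$, the functor $\Phi=\fib(Z\to Y)$ takes connective values on $\sC_{\leq0}$. It is also coconnective, and hence t-exact. The map $Y\to\Phi[1]$ is therefore null, so $Y$ is a summand of $Z$.

Put $Z'=\bigoplus_{\mathbb{N}}Z$. The Eilenberg swindle gives $Y\oplus Z'\cong Z'$, and so a cofibre sequence $Z'[-1]\to Y\to Z'$. Thus $Y$ is cellular.
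\end{proof}

We need a large supply of subcomplexes of a cellular object. The following is a form of Hill's lemma; compare \cite[\S A.1.5]{HTT} and \cite{MRV}. Call a subset of a poset \emph{closed} if it is downward closed.

\begin{lemma}\label{hill}
Let $Y\in\Ind(\sD)$ be cellular. There are a poset $P$, in which every element has finitely many predecessors, and a diagram $D:P\to\Ind(\sD)$ with colimit $Y$, with the following property. Write $Y_S=\colim_SD$. For closed subsets $S\subseteq S'$, the object $Y_{S'}/Y_S$ is coconnective, and it is compact if $S'\setminus S$ is finite.
\end{lemma}
\begin{proof}
Choose a filtration $(Y_\alpha)_{\alpha\leq\mu}$ with quotients $c_\alpha\in\sD_{\leq0}$. We inductively define posets $P_\alpha$ on the sets $\{\beta:\beta<\alpha\}$, each closed in the later ones. With them we define a diagram $D$ and a natural map $D(\beta)\to Y_{\beta+1}$ inducing $\colim_{P_\alpha}D\cong Y_\alpha$. At limit ordinals take unions.

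Given $P_\alpha$, the attaching map $c_\alpha[-1]\to Y_\alpha$ factors through $Y_T$ for a finite closed $T\subseteq P_\alpha$. Declare $T$ to be the set of predecessors of $\alpha$, and put $D(\alpha)=\cofib(c_\alpha[-1]\to Y_T)$. The nerve of $P_{\alpha+1}$ is obtained from that of $P_\alpha$ by attaching a cone on $T$. The pushout square
\[Y_{\alpha+1}\cong Y_\alpha\amalg_{Y_T}D(\alpha)\]
therefore extends both $D$ and the natural map, and identifies the new colimit with $Y_{\alpha+1}$.

Let $P=P_\mu$. If $S$ and $S\sqcup\{\alpha\}$ are closed, the same description of nerves gives $Y_{S\sqcup\{\alpha\}}/Y_S\cong c_\alpha$. Adjoining the elements of $S'\setminus S$ in their order as ordinals, we see that $Y_{S'}/Y_S$ is filtered by the $c_\alpha$ with $\alpha\in S'\setminus S$, each occurring once.
\end{proof}

\begin{theorem}\label{descent}
Let $f:\sC\to\sD$ be t-exact and conservative, and write $f$ also for its extension to $\Ind$-categories. If $X\in\Ind(\sC)$ is coconnective and $fX$ is cellular, then $X$ is cellular.
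\end{theorem}
\begin{proof}
The functor $\sC^\heart\to\sD^\heart$ is exact and faithful. Hence $f$ kills no nonzero object $\colim x_i$ of $\Ind(\sC^\heart)$, since such an object vanishes exactly when each $x_i$ maps to zero in some later $x_j$. It follows that $f$ detects coconnectivity and vanishing of truncated objects.

Apply Lemma \ref{hill} to $Y=fX$. We construct a continuous chain $X_\alpha$ over $X$, with $X_0=0$ and cellular successive quotients. Along with it we construct a strictly increasing continuous chain of closed sets $S_\alpha\subseteq P$ and an isomorphism of chains $fX_\alpha\cong Y_{S_\alpha}$ over $Y$. The construction stops when $S_\alpha=P$. At that point $X/X_\alpha$ is truncated and killed by $f$, so $X\cong X_\alpha$ is cellular. At limit ordinals we take colimits, so only the successor step needs an argument.

Suppose $S=S_\alpha\neq P$, and put $W=X/X_\alpha$ and $V=fW\cong Y/Y_S$. As $W$ is truncated and $V$ is coconnective, $W$ is coconnective. Write it as the colimit of a directed system in $\sC_{\leq0}$. Applying $f$ presents $V$ as a directed colimit of compact objects. A second such presentation is given by the $Y_T/Y_S$, where $T\supseteq S$ is closed and $T\setminus S$ is finite.

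For a compact object $z$ over $V$ and either of these systems $(v_i)$, the space $\colim_i\Map_{/V}(z,v_i)$ is contractible. We may therefore go back and forth between the two systems to obtain a sequence over $V$
\begin{equation}\label{interleave}
y_0\to fw_0\to y_1\to fw_1\to\cdots,\qquad y_k=Y_{T_k}/Y_S.
\end{equation}
Here $S\subsetneq T_0\subseteq T_1\subseteq\cdots$, the $w_k$ form a sequence in the system for $W$, and each composite of two consecutive arrows is homotopic over $V$ to the transition map. Put
\[W'=\colim w_k,\qquad S_{\alpha+1}=\bigcup T_k,\qquad X_{\alpha+1}=X\times_WW'.\]
By \eqref{interleave}, $fW'\cong Y_{S_{\alpha+1}}/Y_S$ over $V$. Hence $fX_{\alpha+1}\cong Y_{S_{\alpha+1}}$, under $Y_S$ and over $Y$.

It remains to show that $W'=X_{\alpha+1}/X_\alpha$ is cellular. The map $\pi_0y_{k+1}\to\pi_0V$ is injective, because $V/y_{k+1}$ is coconnective. So for all $l>k$,
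\[\ker(\pi_0fw_k\to\pi_0fw_l)=\ker(\pi_0fw_k\to\pi_0y_{k+1}).\]
Since $f$ is exact and faithful on hearts, $K_k=\ker(\pi_0w_k\to\pi_0w_l)$ is independent of $l>k$.

Now let $\Phi$ be t-exact. It restricts to an exact contravariant functor from $\sC^\heart$ to abelian groups. The spectra $\Phi(w_k)$ are connective, with $\pi_0\Phi(w_k)=\Phi(\pi_0w_k)$. For every $l>k$, the image of $\Phi(\pi_0w_l)\to\Phi(\pi_0w_k)$ is $\Phi(\pi_0w_k/K_k)$. The tower $\pi_0\Phi(w_k)$ is thus Mittag-Leffler, and the Milnor sequence shows that $\Hom(W',\Phi)=\lim\Phi(w_k)$ is connective. Lemma \ref{criterion} completes the proof.
\end{proof}

Following \cite{GJ} and \cite[Definition 2.1]{Jia}, say that $\sC$ has \emph{$\lambda$-dimension at most $n$} if $\Hom(X,\Phi)\in\Sp_{\geq-n}$ for all $X\in\Ind(\sC)^\heart$ and all t-exact $\Phi$. The next statement answers \cite[Question 3.16]{Jia}.

\begin{corollary}
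If there is a t-exact conservative functor $\sC\to\sD$, then the $\lambda$-dimension of $\sC$ is at most that of $\sD$.
\end{corollary}
\begin{proof}
By Lemma \ref{criterion}, the $\lambda$-dimension is at most $n$ exactly when $X[-n]$ is cellular for every $X$ in the heart. Apply Theorem \ref{descent}.
\end{proof}

\section{Descendability of Faithfully Flat Covers of Quasi-Geometric Stacks}\label{descendability}
From now on $\fX$ is a quasi-geometric stack with structure sheaf $\cO$, and $p:U=\Spec R\to\fX$ is faithfully flat. We use the following standard facts from \cite[\S\S6.2.3, 6.3.4, 9.1.3]{SAG}.
\begin{itemize}
\item The t-structure on $\QC(\fX)$ is left complete, and $p^*$ is t-exact and conservative.
\item For a quasi-affine map $g:\fY\to\fX$, such as $p$, the functor $g_*$ preserves colimits and satisfies base change and the projection formula. It gives a symmetric monoidal equivalence $\QC(\fY)\cong\Mod_{g_*\cO_\fY}(\QC(\fX))$.
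\item For every $G\in\QC(\fX)$, flat descent gives
\begin{equation}\label{cobar}
G\cong\Tot\big((p_*\cO_U)^{\otimes\bullet+1}\otimes G\big).
\end{equation}
\end{itemize}

\begin{definition}
For $F\in\QC(\fX)$, we write $\pd_\fX(F)\leq n$ if $\Hom(F,M)\in\Sp_{\geq-n}$ for all $M\in\QC(\fX)^\heart$. The \emph{cohomological dimension} $\cd(\fX)$ is the least $d\geq0$ with $\pd_\fX(\cO)\leq d$, or $\infty$ if there is none. We say that $F$ has \emph{Tor-amplitude $\leq0$} if $F\otimes-$ preserves coconnective objects.
\end{definition}

If $\pd_\fX(F)\leq n$, then $\Hom(F,M)\in\Sp_{\geq-n}$ for every connective $M$. Indeed, this spectrum is the limit of the $(-n)$-connective spectra $\Hom(F,\tau_{\leq k}M)$, along maps which are surjective on $\pi_{-n}$. Also, $F$ has Tor-amplitude $\leq0$ if and only if $p^*F$ does. One direction holds because $p^*$ is t-exact and conservative, and the other because $p^*F\otimes_RN\cong\Gamma(\fX,F\otimes p_*N)$.

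\begin{lemma}\label{affine}
Let $L$ be an $R$-module and $n\geq0$.
\begin{enumerate}
\item If $\pd_R(L)\leq0$, then $L$ has Tor-amplitude $\leq0$.
\item Suppose $L$ has Tor-amplitude $\leq0$. Then $\pd_R(L)\leq n$ provided that all flat $\pi_0R$-modules have projective dimension at most $n$, or that $n\geq1$ and $L$ is $\aleph_n$-compact.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $N$ is coconnective, its Brown--Comenetz dual $N^+$ is a connective $R$-module. So $(L\otimes_RN)^+\cong\Hom_R(L,N^+)$ is connective, and $L\otimes_RN$ is coconnective.

(2) Replacing $L$ by $\pi_0R\otimes_RL$, we may assume that $R$ is discrete. Represent $L$ by a K-projective complex $P_\bullet$ of free modules, which in the second case can be chosen with fewer than $\aleph_n$ generators. We have $H_i(P_\bullet\otimes N)=0$ for all $i>0$ and all discrete $N$. Hence $P_{\geq0}$ resolves a flat module $C$, and $\Ext^i(L,M)=\Ext^i(C,M)$ for $i\geq1$ and discrete $M$. This settles the first case. In the second, we use the classical fact that a flat module with fewer than $\aleph_n$ generators and relations has projective dimension at most $n$; see \cite[\S D.3.3]{SAG}.
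\end{proof}

\begin{theorem}\label{pd}
For every $F\in\QC(\fX)$, if $\cd(\fX)\leq d$ and $\pd_R(p^*F)\leq n$, then $\pd_\fX(F)\leq d+n$.
\end{theorem}
\begin{proof}
After a shift we may assume $n=0$. Then $F$ has Tor-amplitude $\leq0$ by Lemma \ref{affine}. Fix $M\in\QC(\fX)^\heart$. By a countable closure process, choose small full stable subcategories $\sA\subseteq\QC(\fX)$ and $\sB\subseteq\Mod_R$ which consist of truncated objects, are closed under truncation, and satisfy
\[M\in\sA,\qquad p^*\sA\subseteq\sB,\qquad p_*\sB\subseteq\sA.\]
The categories $\sC=\sA^{\op}$ and $\sD=\sB^{\op}$ have right-bounded t-structures, and $p^*$ gives a t-exact conservative functor $f:\sC\to\sD$. Its extension
\[f:\Ind(\sC)=\Fun^{ex}(\sA,\Sp)\to\Fun^{ex}(\sB,\Sp)=\Ind(\sD)\]
is left adjoint to precomposition with $p^*$, so it is precomposition with $p_*$.

Let $\iHom$ be the internal Hom of $\QC(\fX)$, and define $N\in\Ind(\sC)$ by
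\[N(G)=\Gamma\big(\fX,F\otimes\iHom(M,G)\big).\]
Each of $\iHom(M,-)$, $F\otimes-$ and $\Gamma$ preserves coconnective objects, so $N$ is coconnective.

\emph{Step 1: $N$ is cellular.} For an $R$-module $L$, put $N_L=L\otimes_R\Hom_R(p^*M,-)\in\Ind(\sD)$. The adjunction isomorphism $\iHom(M,p_*G')\cong p_*\Hom_R(p^*M,G')$ and the projection formula give $fN\cong N_{p^*F}$.

The functor $L\mapsto N_L$ preserves colimits, so it has a right adjoint $\rho$. By the Yoneda lemma, the underlying spectrum of $\rho\Psi$ is $\Hom(N_R,\Psi)=\Psi(p^*M)$. If $\Psi$ is t-exact, then $\rho\Psi$ is discrete, and
\[\Hom(fN,\Psi)\cong\Hom_R(p^*F,\rho\Psi)\]
is connective. Thus $fN$ is cellular by Lemma \ref{criterion}, and $N$ is cellular by Theorem \ref{descent}.

\emph{Step 2: $N$ computes $\Hom(F,M)$.} For $E\in\QC(\fX)$, put $\Gamma_E=\Gamma(\fX,E\otimes-)\in\Ind(\sC)$. Evaluation $M\otimes\iHom(M,G)\to G$ defines a map, natural in $E$,
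\[\theta_E:\Hom(F,E\otimes M)\to\Hom(N,\Gamma_E).\]
Suppose $E=p_*B$ for an $R$-module $B$. Then $E\otimes M\cong p_*(B\otimes_Rp^*M)$ and $\Gamma_E\cong(B\otimes_R-)\circ p^*$. By adjunction, $\theta_E$ is the case $L=p^*F$ of the map
\[\Hom_R(L,B\otimes_Rp^*M)\to\Hom(N_L,B\otimes_R-)\]
defined by evaluation over $R$. Both sides send colimits in $L$ to limits, and for $L=R$ the map is the Yoneda isomorphism. So $\theta_E$ is an isomorphism.

Every term of $(p_*\cO_U)^{\otimes\bullet+1}$ has the form $p_*B$. Limits in $\Fun^{ex}(\sA,\Sp)$ are pointwise, so by \eqref{cobar} the map $\theta_\cO$ is a totalization of isomorphisms. Hence $\Hom(F,M)\cong\Hom(N,\Gamma_\cO)$.

By Step 1, $N$ is filtered by functors $\Hom(G,-)$ with $G\in\sA$ connective. For these we have $\Hom(\Hom(G,-),\Gamma_\cO)=\Gamma(\fX,G)\in\Sp_{\geq-d}$. Lemma \ref{eklof} and Step 2 now give $\Hom(F,M)\in\Sp_{\geq-d}$.
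\end{proof}

\begin{definition}
For $A\in\CAlg(\QC(\fX))$, put $I_A=\fib(\cO\to A)$ and $Q_A=A/\cO$. We call $A$ \emph{descendable of index at most $e$} if $I_A^{\otimes e}\to\cO$ is null, and \emph{faithfully flat} if $Q_A$ has Tor-amplitude $\leq0$.
\end{definition}

Finiteness of the index is equivalent to descendability in Mathew's sense \cite[Lemma 11.20]{BS}. The notion of faithful flatness is the one used by Jiang \cite[Proposition 3.5]{Jia}, and it does not require $A$ to be connective. If $g:\fY\to\fX$ is quasi-affine and faithfully flat, then $A=g_*\cO_\fY$ is faithfully flat: for coconnective $M$, the object $g^*(Q_A\otimes M)$ is a summand of the coconnective object $g^*g_*g^*M$.

Since $\pi_0\Hom(I_A^{\otimes e},\cO)=\pi_{-e}\Hom(Q_A^{\otimes e},\cO)$ and $\cO$ is connective,
\begin{equation}\label{index}
\pd_\fX(Q_A^{\otimes e})\leq e-1\quad\Longrightarrow\quad A\text{ has index at most }e.
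\end{equation}

\begin{theorem}\label{bound}
Let $A$ be a faithfully flat algebra on $\fX$ and $n\geq0$. Assume one of the following.
\begin{enumerate}
\item Every flat $\pi_0R$-module has projective dimension at most $n$. This holds if $\pi_0R$ is Noetherian of Krull dimension at most $n$, and if $|\pi_0R|<\aleph_n$.
\item $n\geq1$ and $p^*A$ is an $\aleph_n$-compact $R$-module.
\end{enumerate}
Then the pullback of $A$ to any affine scheme has index at most $n+1$. If $\cd(\fX)$ is finite, then $A$ is descendable of index at most $\cd(\fX)+n+1$.
\end{theorem}
\begin{proof}
The two sufficient conditions in (1) are classical \cite{RG,GJ}. For every $e\geq1$, the module $p^*Q_A^{\otimes e}$ has Tor-amplitude $\leq0$, and in case (2) it is $\aleph_n$-compact. By Lemma \ref{affine} it has projective dimension at most $n$. Theorem \ref{pd} and \eqref{index} give the last assertion.

Let $T\to\fX$ be a map from an affine scheme, and let $T'$ be the disjoint union of a finite affine open cover of $T\times_\fX U$. The pullback of $Q_A^{\otimes e}$ to $T'$ is a base change of $p^*Q_A^{\otimes e}$, so it has projective dimension at most $n$. Apply Theorem \ref{pd} and \eqref{index} to the cover $T'\to T$.
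\end{proof}

For algebraic stacks, the following converse is \cite[Example 6.10]{Hal}.

\begin{proposition}\label{necessary}
If $A=p_*\cO_U$ is descendable of index at most $e\geq1$, then $\cd(\fX)$ is finite. If moreover $\fX$ has affine diagonal, then $\cd(\fX)\leq e-1$.
\end{proposition}
\begin{proof}
As $U\times_\fX U$ is quasi-affine, $p^*A$ is $(-c)$-connective for some $c\geq0$. We may take $c=0$ if the diagonal is affine. So $p^*I_A$ is $(-c-1)$-connective. By assumption $\cO$ is a retract of $\cO/I_A^{\otimes e}$, which has a finite filtration with quotients $I_A^{\otimes k}\otimes A$ for $0\leq k<e$. For connective $M$, the spectrum
\[\Gamma(\fX,M\otimes I_A^{\otimes k}\otimes A)\cong p^*M\otimes_R(p^*I_A)^{\otimes k}\]
is $(-k(c+1))$-connective. Hence $\cd(\fX)\leq(e-1)(c+1)$.
\end{proof}

We now check that the bound in Theorem \ref{bound} is attained. The affine part of the example is Zelich's construction \cite{Zel,Zel2} combined with a counting argument of Kuratowski \cite{Kur}, and we claim no novelty for it.

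\begin{proposition}\label{sharp}
Let $d,n\geq0$. There are a field $k$ of characteristic zero and a faithfully flat algebra $B$ over $R=k[x_1,\dots,x_n]$ such that the cover
\[q:\Spec B\to\Spec R\to\fX=\Spec R\times_{\mathbb{Q}}B\mathbb{G}_a^d\]
has index exactly $d+n+1$. Here $\cd(\fX)=d$, and $|R|=|B|=\aleph_{n-1}$ if $n\geq1$.
\end{proposition}
\begin{proof}
For $n=0$ take $B=k=\mathbb{Q}$. Otherwise choose a field $k_0\supseteq\mathbb{Q}$ of cardinality $\aleph_{n-1}$ and subsets $S_i\subseteq k_0$ of cardinality $\aleph_{i-1}$ for $1\leq i\leq n$. Let $k$ be obtained from $k_0$ by adjoining independent variables $t_{i,s}$ for $s\in S_i$. Consider
\[R^{\oplus S_i}\to R\oplus R^{\oplus S_i},\qquad e_s\mapsto(1,(x_i-s)e_s).\]
This map stays injective after tensoring with any discrete module, because eigenvectors of $x_i$ with distinct eigenvalues are independent. So its cokernel $F_i$ is flat. The assignment $e_s\mapsto t_{i,s}$ defines a class $\xi_i:F_i[-1]\to R$.

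Suppose that $\xi_1\otimes\cdots\otimes\xi_n=0$. Computing with the tensor product of the two-term resolutions, we obtain for $s\in S=\prod S_i$ identities
\[t_s:=\prod_it_{i,s_i}=\sum_i\big(b_{i,s}+(x_i-s_i)a_{i,s}\big)\]
in $R$, where $b_{i,s}$ does not depend on $s_i$. Extend the monomials $t_s$ to a $k_0$-basis of $k$. Let $E_i$ be the set of $s$ such that $t_s$ occurs in some coefficient of $b_{i,s}$. Setting $x=s$ shows that the $E_i$ cover $S$. Each $E_i$ meets every line in the $i$-th direction in a finite set. In particular $|E_n|<|S_n|$, so we can fix $s_n$ so as to avoid $E_n$. Repeating this on the resulting slice for $s_{n-1},\dots,s_1$ gives a point outside all the $E_i$, a contradiction.

Let $R\to V_i\to F_i$ be the extension with class $\xi_i$. The algebra $\colim_m\mathrm{Sym}^mV_i$ is faithfully flat, since its quotient by $R$ is filtered by the flat modules $\mathrm{Sym}^mF_i$, and its unit kills $\xi_i$. Let $B$ be the tensor product of these $n$ algebras.

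In characteristic zero the cohomology of $\mathbb{G}_a^d$ is computed by a Koszul complex. So $\cd(\fX)=d$, and $H^*(B\mathbb{G}_a^d,\cO)$ is exterior on classes $u_1,\dots,u_d$ of degree one. By the K\"unneth formula, the product of all the $\xi_i$ and $u_j$ is nonzero on $\fX$. Each of these $n+d$ classes is killed by $\cO\to A=q_*\cO_{\Spec B}$, so each factors through $I_A$. Hence $I_A^{\otimes(n+d)}\to\cO$ is not null. Theorem \ref{bound} gives the upper bound.
\end{proof}

\begin{remark}\label{interval}
Theorem \ref{bound} applies to stacks which are not perfect. Let $S\to[0,1]$ be a continuous surjection from the Cantor set. Taking locally constant $\mathbb{Q}$-valued functions on its \v{C}ech nerve gives a flat groupoid of spectra of countable rings. Let $\fX$ be the quotient. By proper descent, the truncated objects of $\QC(\fX)$ form $D^+([0,1],\mathbb{Q})$, so $\cd(\fX)=1$. Perfect complexes correspond to locally constant complexes, hence are sums of shifts of $\cO$. They do not generate, since the extension by zero of $\mathbb{Q}$ from $[0,1)$ has no cohomology.
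\end{remark}

\section{Existence of Descendable Covers}\label{covers}
In this section we remove all restrictions on size. Call an $\mathbb{E}_\infty$-ring \emph{countable} if its homotopy groups are countable. Call a quasi-compact quasi-separated scheme countable if it has a finite open cover by spectra of countable rings. Countable schemes are closed under fibre products and have countable rings of global sections.

We use the following description of quasi-affine schemes. For a possibly nonconnective $\mathbb{E}_\infty$-ring $B$, let $h(B)$ be the functor $\Map(B,-)$ on connective $\mathbb{E}_\infty$-rings. Then $h$ takes colimits to limits. Call $f_1,\dots,f_r\in\pi_0B$ a \emph{chart} if each $B[1/f_k]$ is connective and the Koszul complex $\bigotimes_k\cofib(f_k:B\to B)$ vanishes. The $f_k$ then generate the unit ideal in every connective $B$-algebra. So $h(B)$ is the union of the open subschemes $\Spec B[1/f_k]$ of $\Spec\tau_{\geq0}B$, and is quasi-affine. Conversely, if $V$ is quasi-affine, then $B=\Gamma(V,\cO_V)$ has a chart and $h(B)\cong V$.

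\begin{proposition}\label{approx}
The stack $\fX$ is the limit of a small cofiltered diagram of quasi-geometric stacks $\fX_j$ whose transition maps have affine diagonal. Moreover, there are compatible faithfully flat maps $U_j=\Spec R_j\to\fX_j$, with limit $p$, such that $U_j$ and $G_j=U_j\times_{\fX_j}U_j$ are countable.
\end{proposition}
\begin{proof}
Let $R^\bullet$ be the cosimplicial ring of global functions on the \v{C}ech nerve of $p$, so that this nerve is $h(R^\bullet)$. Fix a chart $f_1,\dots,f_r$ for $R^1$.

The category $\Fun(\Delta,\CAlg)$ is compactly generated by free objects, which are levelwise countable. Hence its $\aleph_1$-compact objects are levelwise countable. The category $J$ of $\aleph_1$-compact objects over $R^\bullet$ is essentially small and has countable colimits, and $R^\bullet$ is the colimit of the tautological diagram on $J$. Replacing $J$ by an undercategory, we may assume that the $f_k$ lift compatibly to all $B^\bullet\in J$. Call $B^\bullet$ \emph{good} if
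\begin{enumerate}
\item $B^0$ is connective;
\item $B^S\otimes_{B^{\{s\}}}B^{S'}\to B^m$ is an isomorphism whenever $[m]=S\cup S'$ and $S\cap S'=\{s\}$;
\item the Koszul complex of $f_1,\dots,f_r$ on $B^1$ vanishes;
\item each $B^1[1/f_k]$ is flat over $B^0$ along both coface maps.
\end{enumerate}
The object $R^\bullet$ satisfies these conditions. We claim that every object of $J$ maps to a good object of $J$.

Recall that a $B^0$-module $L$ is flat if $\pi_0L$ is flat over $\pi_0B^0$ and the map from the ordinary tensor product $\pi_*B^0\otimes_{\pi_0B^0}\pi_0L$ to $\pi_*L$ is bijective. Flatness of $\pi_0L$ means that every linear relation in it is trivial, in the sense of the equational criterion. All the remaining requirements in (1)--(4) amount to the vanishing of countably many abelian groups. These groups are functorial in $B^\bullet$, commute with filtered colimits, and are countable for $B^\bullet\in J$. So a given $B^\bullet\in J$ has only countably many elements to be killed and relations to be trivialized. Each is dealt with in $R^\bullet$, and hence at some stage of $J$. Since $J$ has countable colimits, a single map $B^\bullet\to B'^\bullet$ in $J$ deals with all of them. Iterating and taking the sequential colimit gives a good object, which proves the claim.

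The good objects therefore form a filtered cofinal subcategory of $J$. Denote them by $B_j^\bullet$. By (2), $h(B_j^\bullet)$ is a groupoid object. Its term $U_j=h(B_j^0)$ is affine, its term $G_j=h(B_j^1)$ is quasi-affine, and both are countable. The face maps $G_j\to U_j$ are flat and have a section, so they are faithfully flat. By fpqc descent for quasi-affine maps, the quotient sheaf $\fX_j$ is quasi-geometric, and $U_j\to\fX_j$ is faithfully flat with \v{C}ech nerve $h(B_j^\bullet)$; see \cite[\S9.1.1]{SAG}.

A transition map $G_j\to G_i$ is affine, since it respects the charts. The maps
\[G_j\to U_j\times_{\fX_i}U_j\qquad\text{and}\qquad G_j\to U_j\times_{\fX_i}U_i\]
are then maps between schemes affine over $G_i$, so they are affine. By descent,
\[\fX_j\to\fX_j\times_{\fX_i}\fX_j\qquad\text{and}\qquad U_j\to\fX_j\times_{\fX_i}U_i\]
are affine.

Finally put $\fX'=\lim\fX_j$. The \v{C}ech nerve of $U=\lim U_j\to\fX'$ is $h(R^\bullet)$. To prove that $\fX\cong\fX'$, it therefore suffices to show that $U\to\fX'$ is an fpqc cover. For an affine scheme $T$ over $\fX'$, we have $T\times_{\fX'}U=\lim_j(T\times_{\fX_j}U_j)$. This is a cofiltered limit of faithfully flat quasi-affine $T$-schemes along affine maps. It is thus a quasi-compact flat $T$-scheme, and its fibres are nonempty by quasi-compactness.
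\end{proof}

\begin{lemma}\label{product}
Let $(\fY_j)$ be a small diagram of fpqc sheaves with affine diagonal. Then $\lim\fY_j\to\prod\fY_j$ is affine.
\end{lemma}
\begin{proof}
Affine maps are closed under composition, base change and small limits. In particular, sheaves with affine diagonal are closed under limits. Filter the indexing simplicial set by its skeleta. The limit over the $0$-skeleton is $\prod\fY_j$. For $m\geq1$, the map from the limit over the $m$-skeleton to the limit over the $(m-1)$-skeleton is a base change of a product of maps
\[\textstyle\lim_{\Delta^m}\fY\to\lim_{\partial\Delta^m}\fY.\]
Each of these is a section of the projection to the initial vertex. That projection is a map between sheaves with affine diagonal, so its diagonal is affine, and a section is a base change of this diagonal. Passing to the limit over $m$ proves the lemma.
\end{proof}

\begin{theorem}\label{existence}
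If $\cd(\fX)=d$ is finite, there is a faithfully flat map $q:V\to\fX$ from an affine scheme such that $q_*\cO_V$ is descendable of index at most $d+2$.
\end{theorem}
\begin{proof}
Let $\sS$ be the class of $F\in\QC(\fX)$ of Tor-amplitude $\leq0$ such that $p^*F$ is $\aleph_1$-compact. It is closed under tensor products, and hence so is the class of $\sS$-filtered objects. By Lemma \ref{affine}, Theorem \ref{pd} and Lemma \ref{eklof}, every $\sS$-filtered object has projective dimension at most $d+1$. By \eqref{index}, it suffices to find $q$ such that $q_*\cO_V/\cO$ is $\sS$-filtered.

Take the diagram of Proposition \ref{approx}. Passing to a slice, we may assume that it has a final index $0$. Put
\[\fY_j=\fX_j\times_{\fX_0}U_0,\qquad\fY=\lim\fY_j=\fX\times_{\fX_0}U_0.\]
The projection $g:\fY\to\fX$ is quasi-affine and faithfully flat. Each $\fY_j$ has affine diagonal, because $\fY_j\to U_0$ does. Let $V_j$ be the disjoint union of a finite affine open cover of the countable scheme $U_j\times_{\fX_j}\fY_j\cong U_j\times_{U_0}G_0$. Then $V_j\to\fY_j$ is affine and faithfully flat. Define
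\[V=\fY\times_{\prod\fY_j}\prod V_j.\]
By Lemma \ref{product}, $V$ is affine over the affine scheme $\prod V_j$, so it is affine.

Let $A_j\in\CAlg(\QC(\fY))$ be the algebra of the affine faithfully flat map $\fY\times_{\fY_j}V_j\to\fY$. Then $V$ is the relative spectrum of $A=\bigotimes_jA_j$. So $V\to\fY$ is faithfully flat, and so is the composite $q:V\to\fX$.

For a finite set $K$ of indices, let $Q_K$ be the flat sheaf $\bigotimes_{j\in K}(A_j/\cO_\fY)$. Well-order the indices and put $A_{<\alpha}=\bigotimes_{j<\alpha}A_j$. These form a continuous chain with successive quotients $A_{<\alpha}\otimes(A_\alpha/\cO_\fY)$. By transfinite induction, $A/\cO_\fY$ is filtered by the $Q_K$ with $K\neq\emptyset$. Since $g_*$ preserves colimits, $q_*\cO_V/\cO$ is filtered by $g_*\cO_\fY/\cO$ and the $g_*Q_K$. We check that these lie in $\sS$.

The first has Tor-amplitude $\leq0$ because $g$ is faithfully flat, and the others do by the projection formula. Next, $\fY\times_{\fY_j}V_j\cong\fX\times_{\fX_j}V_j$, so base change gives
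\[p^*g_*\cO_\fY\cong R\otimes_{R_0}\Gamma(G_0,\cO),\qquad p^*g_*A_j\cong R\otimes_{R_j}\Gamma(G_j\times_{U_j}V_j,\cO).\]
A module with countable homotopy groups over a countable ring is built from countably many cells. So these $R$-modules are $\aleph_1$-compact, and hence so are $p^*(g_*\cO_\fY/\cO)$ and $p^*g_*Q_{\{j\}}$. Finally, $p^*g_*Q_K$ is the tensor product over $p^*g_*\cO_\fY$ of the $p^*g_*Q_{\{j\}}$ with $j\in K$. The bar construction writes it as a countable colimit of $\aleph_1$-compact $R$-modules, so it is $\aleph_1$-compact.
\end{proof}

\begin{corollary}\label{local}
Suppose $\cd(\fX)$ is finite. An algebra $A\in\CAlg(\QC(\fX))$, flat or not, is descendable if and only if its pullback to every affine scheme is descendable.
\end{corollary}
\begin{proof}
Pullback preserves descendability. Conversely, take $q$ as in Theorem \ref{existence} and suppose that $q^*A$ has index at most $e$. By adjunction the composite $I_A^{\otimes e}\to\cO\to q_*\cO_V$ is null, so the first map factors through $I_{q_*\cO_V}$. Hence $A$ has index at most $e(\cd(\fX)+2)$.
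\end{proof}

Theorem \ref{main} now follows from Proposition \ref{necessary}, Corollary \ref{local} and Theorem \ref{bound}. Theorem \ref{main2} follows from Proposition \ref{necessary} and Theorem \ref{existence}.

\begin{question}
Let $\fX$ be nonempty, with affine diagonal and cohomological dimension $d<\infty$. By Proposition \ref{necessary} and Theorem \ref{existence}, the least index of a faithfully flat affine cover of $\fX$ is either $d+1$ or $d+2$. Is it always $d+1$?
\end{question}

\end{document}
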